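\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\KL}{D_{\rm KL}}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{Maximal volume products of polytopes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest volume product of a $d$-dimensional polytope
with at most $d+k$ vertices whenever $d\ge C_0k$, where $C_0$ is an
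absolute constant. Up to affine maps, the only maximizer is the free sum
of $k$ centered simplices with dimensions as equal as possible. This
sharp form of the Blaschke--Santal\'o inequality extends the theorem of
Alexander, Fradelizi, and Zvavitch from $k=2$ to values of $k$
proportional to the dimension. In the same range we solve Fejes T\'oth's
problem on the largest polytope with a given number of vertices in a
ball.
\end{abstract}
\noindent\textit{2020 Mathematics Subject Classification.}
52A40, 52B60; 52B35, 60E15.\\
\textit{Key words.} Volume product, Blaschke--Santal\'o inequality,
Gale duality, relative entropy, inscribed polytopes.
\tableofcontents

\section{Introduction}

How large can the volume product of a polytope be if it has only a few
more vertices than a simplex? With $d+1$ vertices in $\R^d$ there is
nothing to choose. With $d+2$ vertices the best polytope is the convex
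hull of two simplices of nearly equal dimensions that cross at their
centroids~\cite{AFZ}. Each additional vertex allows one more simplex in
this construction. We prove that the construction remains optimal until
the number of simplices reaches a fixed proportion of the dimension.

The volume product of a convex body $K\subset\R^d$ is the affine
invariant
\[
 \cP(K)=\min_{z\in\operatorname{int}K}|K|\,|(K-z)^\circ| .
\]
The minimum is attained at the Santal\'o point, the unique $z$ for which
$(K-z)^\circ$ has its centroid at the origin~\cite{Schneider}.

A \emph{free sum} is the convex hull of bodies that lie in complementary
linear subspaces and contain the origin in their relative interiors. Its
polar is a linear image of the product of their polars. A simplex is
\emph{centered} if its centroid is the origin. A simplex with $s$
vertices has volume product $s^s/((s-1)!)^2$. Hence the free sum of
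centered simplices with $m_1,\ldots,m_k$ vertices, where
$\sum_jm_j=d+k$, has volume product
\begin{equation}\label{eq:value}
 \frac1{d!}\prod_{j=1}^k\frac{m_j^{m_j}}{(m_j-1)!}.
\end{equation}
The function $s\mapsto s^s/\Gamma(s)$ is strictly log-concave. Thus
\eqref{eq:value} is largest precisely when any two of the $m_j$ differ by
at most one. We call such a sum \emph{balanced} and write $W_{d,k}$ for
its volume product.

\begin{theorem}[Maximal volume product]\label{thm:main}
There is an absolute constant $C_0$ with the following property. If
$k\ge1$ and $d\ge C_0k$, then every $d$-dimensional polytope $K$ with at
most $d+k$ vertices satisfies
\[
 \cP(K)\le W_{d,k}.
\]
Equality holds precisely for the affine images of the balanced free sum
of $k$ centered simplices.
\end{theorem}

For example, if $d=rk$ and $r\ge C_0$, the maximum is
$((r+1)^{r+1}/r!)^k/d!$. The constant supplied by the proof is very
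large, and we have not tried to estimate it. The range $k\le d<C_0k$ is
not settled here.

\subsection{The extremal problem for a given number of vertices}

The Blaschke--Santal\'o inequality states that ellipsoids maximize $\cP$
among all convex bodies~\cite{Santalo,Schneider}. Meyer and Reisner
showed that affinely regular polygons are the maximizers among polygons
with a given number of vertices~\cite{MR}. Alexander, Fradelizi, and
Zvavitch took up the problem in arbitrary dimension~\cite{AFZ}. They
proved that every maximizer is simplicial, and they solved the case of
$d+2$ vertices by means of shadow systems. Hoehner and Kur considered
the opposite regime, in which the number of vertices is very
large~\cite{HK}. To our knowledge, the exact maximum was not known for
any pair with $d\ge3$ and $k\ge3$.

The case $k=2$ is special because Radon's theorem splits the vertices
into two simplices. For $k\ge3$ a simplicial polytope need not be
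combinatorially a sum of simplices, and the proof has to produce the
splitting. There is also an arithmetic difficulty. A bound that ignores
the integrality of the $m_j$ can do no better than \eqref{eq:value} with
every $m_j$ replaced by $1+d/k$. If $d/k$ is fixed and is not an
integer, this exceeds $W_{d,k}$ by a factor exponential in $k$.

An older problem of the same kind asks for the polytope of largest
volume with a given number of vertices in the unit ball. It goes back to
Fejes T\'oth~\cite{FT}. In dimension three, Berman and Hanes solved it
for up to eight vertices~\cite{BH}, and Hoehner and Ledford for
nine~\cite{HoehnerLedford}. In general dimension, Horv\'ath and L\'angi
settled the case of $d+2$ vertices and studied that of $d+3$
vertices~\cite{HL}. A recent corrigendum exhibits a local maximizer with
ten vertices in $\R^7$ that is not an orthogonal sum of
simplices~\cite{Corr}. Local optimality alone therefore cannot identify
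the answer.

\subsection{Proof and consequences}

Put $n=d+k$. The linear dependencies among the $n$ vertices form a space
of dimension $k$. We describe it by unit vectors $v_i\in\R^k$ and
weights $q_i$ with $\sum_iq_iv_iv_i\tp=I_k$. The polytope is a free sum
of simplices when any two of the $v_i$ are equal or orthogonal. Our main
estimate, Theorem~\ref{thm:angular}, says that every other angle costs
volume:
\[
 \sum_T|\det v_T|\prod_{i\in T}q_i
 \le\exp\Bigl(-c\sum_{i,j}q_iq_j(v_i\cdot v_j)^2(1-v_i\cdot v_j)\Bigr).
\]
Here $T$ runs over the complements of the facets of a triangulation of
the boundary, and the left side is a normalization of $|K|$.

Ivanov bounded volumes of symmetric convex hulls by adding the Gaussian
measures of the cones over the facets~\cite{Ivanov}. We also use the
disjointness of these cones, but we lift them to $\R^n$ and choose a
product measure whose minimum over each block of weight one is Gaussian.
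The loss of volume then becomes exactly a relative entropy, and the
smallest coordinates reveal the angles.

Section~\ref{sec:integer} shows that the possible gain from nonintegral
block sizes is at most $Ck/n$ times the same angular sum. The device of
charging a rounding error to an angular defect controlled by entropy is
due to Ky, who used it for sections of the cube~\cite{Ky}.

Section~\ref{sec:polar} treats the polar body. We map its product with
$\R^k$ into the positive orthant by one-dimensional transports, as in
Barthe's proof of the Brascamp--Lieb inequality~\cite{Barthe}. The
Jacobian contains a random matrix that equals the identity for a free sum
of simplices. As in~\cite{Ky}, Talagrand's inequality converts the entropy
deficit into a single coupling of all the transported coordinates. This
bounds the fluctuations of the matrix by a small multiple of the angular
sum, up to terms that are absorbed elsewhere. So the polar cannot recover
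the volume lost by $K$.

The problem in the ball needs only the angular estimate and the rounding.

\begin{theorem}[Largest polytopes in a ball]\label{thm:ball}
Let $k\ge1$ and $d\ge C_0k$, and let $m_1,\ldots,m_k$ be the balanced
partition of $d+k$. Every polytope $K$ with at most $d+k$ vertices in the
unit ball of $\R^d$ satisfies
\[
 |K|\le\frac1{d!}\prod_{j=1}^k\frac{m_j^{m_j/2}}{(m_j-1)^{(m_j-1)/2}}.
\]
Equality holds precisely for the balanced free sums of $k$ regular
simplices inscribed in the unit spheres of mutually orthogonal subspaces.
\end{theorem}

Throughout, $c$ and $C$ denote positive absolute constants that may
change from line to line. Matrices carry the Hilbert--Schmidt inner
product and norm, and $\KL$ is relative entropy.

\section{Dual frames and a Gaussian entropy identity}
\label{sec:frames}

Let $K\subset\R^d$ be a polytope with vertices $u_1,\ldots,u_n$, where
$n=d+k$, and with the origin in its interior. Triangulate $\partial K$
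without adding vertices. We write $F$ for the index set of a
$(d-1)$-simplex of the triangulation, $T=[n]\setminus F$ for its
complement, and $\cT$ for the family of these complements. The cones
generated by the sets $\{u_i:i\in F\}$ cover $\R^d$ and have disjoint
interiors, and
\begin{equation}\label{eq:volume}
 d!\,|K|=\sum_F|\det u_F|.
\end{equation}
Every index $i$ belongs to some $F$. It also belongs to some $T$, because
a cone containing $-u_i$ cannot have $u_i$ as a generator.

A \emph{dual frame} for $K$ consists of unit vectors $v_i\in\R^k$ and
weights $q_i>0$ such that
\begin{equation}\label{eq:dual}
 \sum_iq_iv_iv_i\tp=I_k,\qquad \sum_i\alpha_iu_iv_i\tp=0
 \quad\text{for some numbers }\alpha_i>0.
\end{equation}
This is a normalized linear Gale transform. With $c_{ij}=v_i\cdot v_j$
we have
\[
 \sum_iq_i=k,\qquad \sum_jq_jc_{ij}^2=1,\qquad q_i\le1.
\]
For $T\in\cT$ the vectors $v_i$, $i\in T$, form a basis. Indeed, a
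nonzero $\xi$ orthogonal to all of them would give the nontrivial
relation $\sum_{i\in F}\alpha_i(v_i\cdot\xi)u_i=0$. Define the
\emph{deficit} and the \emph{angular defect} by
\[
 \delta=-\log\sum_{T\in\cT}|\det v_T|\prod_{i\in T}q_i,
 \qquad
 \cE=\sum_{i,j}q_iq_jc_{ij}^2(1-c_{ij}).
\]
If $\cE=0$, all the $c_{ij}$ are zero or one. The indices then split into
$k$ classes of weight one, and the corresponding directions are
orthonormal.

\begin{theorem}[Angular bound]\label{thm:angular}
Every dual frame satisfies $\cE\le C\delta$.
\end{theorem}

No relation between $d$ and $k$ is assumed here. The proof occupies this
section and the next.

\subsection{The deficit as a relative entropy}

Let $\varphi$ and $\Phi$ be the standard Gaussian density and
distribution function, and let $\gamma_k$ be the standard Gaussian law on
$\R^k$. Put $\bar\Phi=1-\Phi$ and $\psi=\log(\varphi/\bar\Phi)$. Let
$\mu$ be the product law on $\R^n$ whose $i$th factor $\mu_i$ has tail
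$\bar\Phi^{q_i}$, and hence density $q_ie^{\psi}\bar\Phi^{q_i}$.

We compare $\mu$ with the law $\nu$ of a random vector $X$ built from
$K$. Draw $T\in\cT$ with probability
\[
 \pi(T)=e^\delta|\det v_T|\prod_{i\in T}q_i.
\]
Independently draw $\xi\sim\gamma_k$, and put $G_i=v_i\cdot\xi$. For
$i\in T$ set $X_i=G_i$. Given $(T,\xi)$, draw the remaining coordinates
independently, with $X_i$ distributed as $\mu_i$ conditioned on
$(G_i,\infty)$. More generally, let $\nu_\Sigma$ be the law obtained when
$\xi$, given $T$, is a centered Gaussian vector with positive definite
covariance $\Sigma_T$. For a standard Gaussian variable $G$, put
$\chi(s)=\E\psi(\sqrt s\,G)$. Since $\psi$ grows at most quadratically,
$\chi$ is smooth on $(0,\infty)$.

\begin{lemma}\label{lem:entropy}
One has $\KL(\nu\|\mu)=\delta$, and
\begin{equation}\label{eq:entropy}
 \KL(\nu_\Sigma\|\mu)=\delta+\E\Bigl[\KL(N(0,\Sigma_T)\|\gamma_k)
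 -\sum_i(\one_T(i)-q_i)\,\chi(v_i\tp\Sigma_Tv_i)\Bigr].
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal C_T$ be the set of $x\in\R^n$ for which some $\xi$ satisfies
$x_i=v_i\cdot\xi$ on $T$ and $x_i>v_i\cdot\xi$ on $F$. For such $x$,
\eqref{eq:dual} gives
\[
 \sum_i\alpha_ix_iu_i=\sum_{i\in F}\alpha_i(x_i-v_i\cdot\xi)u_i.
\]
This point is interior to the cone over $F$. Hence the sets
$\mathcal C_T$ are disjoint, and $X$ determines $T$ and $\xi$.

Let $\varphi_\Sigma$ denote the density of $N(0,\Sigma)$. On
$\mathcal C_T$ the densities of the coordinates in $F$ cancel, apart from
their normalizing factors, and
\[
 \frac{d\nu_\Sigma}{d\mu}
 =\frac{\pi(T)\,\varphi_{\Sigma_T}(\xi)}
 {|\det v_T|\prod_{i\in T}q_ie^{\psi(G_i)}\prod_{i=1}^n\bar\Phi(G_i)^{q_i}}.
\]
The frame identity gives $\prod_i\varphi(G_i)^{q_i}=\varphi_I(\xi)$.
Therefore
\[
 \log\frac{d\nu_\Sigma}{d\mu}
 =\delta+\log\frac{\varphi_{\Sigma_T}(\xi)}{\varphi_I(\xi)}
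  -\sum_i(\one_T(i)-q_i)\psi(G_i).
\]
Integration proves \eqref{eq:entropy}. When $\Sigma_T=I$ the bracket
vanishes, because $|T|=k=\sum_iq_i$.
\end{proof}

Varying the covariance shows that the random basis is almost
orthonormal. For $A\subset[n]$ write $S_A=\sum_{i\in A}v_iv_i\tp$, and put
\[
 D(T)=\tr\bigl[(S_T-I)^2(S_T+I)^{-1}\bigr].
\]

\begin{lemma}\label{lem:basis}
One has $\E D(T)\le C\delta$.
\end{lemma}
\begin{proof}
Differentiation gives $\psi''(x)=-\operatorname{Var}(G\mid G>x)<0$. Thus
$\kappa=-\chi'(1)=-\frac12\E\psi''(G)$ is positive, and
$|\chi(1+t)-\chi(1)+\kappa t|\le Ct^2$ for $|t|\le1/2$.

Let $A=(I-S_T)(I+S_T)^{-1}$, whose eigenvalues lie in $[-1,1]$, and let
$a_i=v_i\tp Av_i$. Since $a_i^2\le v_i\tp A^2v_i$,
\[
 \sum_i(\one_T(i)-q_i)a_i=-D(T),\qquad
 \sum_i(\one_T(i)+q_i)a_i^2\le\tr A^2(S_T+I)=D(T).
\]
Take $\Sigma_T=I+\varepsilon A$ with $0<\varepsilon\le1/2$. The Gaussian
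entropy in \eqref{eq:entropy} is at most
$\varepsilon^2\tr A^2\le\varepsilon^2D(T)$. Consequently
\[
 0\le\KL(\nu_\Sigma\|\mu)\le\delta-(\kappa\varepsilon-C\varepsilon^2)\E D(T).
\]
A small absolute $\varepsilon$ proves the lemma.
\end{proof}

\section{The deficit and the angles in the dual frame}
\label{sec:angles}

Lemma~\ref{lem:basis} controls only the angles within one basis. It does
not exclude a frame made of several orthonormal bases in general
position. We must show that an arbitrary vector of the frame behaves like
a member of $T$. Under $\mu$ the very small coordinates occur
independently, while under $\nu$ almost all of them belong to $T$. We use
them to make the comparison.

Call $i$ and $j$ \emph{near} if $c_{ij}>0.99$, that is, if
$|v_i-v_j|^2<0.02$. Let $N(i)$ be the set of indices near $i$, including
$i$ itself. Its total weight is at most $0.99^{-2}<1.03$. Put
\[
 e_i=\sum_{j\notin N(i)}q_jc_{ij}^2\in[0,1],\qquad \cE_0=\sum_iq_ie_i.
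\]

\begin{lemma}\label{lem:near}
If $i$ and $j$ are near, then $|v_i-v_j|^2\le3(e_i+e_j)$. Moreover,
$\cE_0/100\le\cE\le5\cE_0$.
\end{lemma}
\begin{proof}
Let $w=v_i-v_j$, so that $|w|^2=\sum_lq_l(w\cdot v_l)^2$. For $l\in N(i)$,
\[
 |w\cdot v_l|=\bigl|w\cdot(v_l-v_i)+\tfrac12|w|^2\bigr|
 \le\tfrac32\sqrt{0.02}\,|w|,
\]
and the same bound holds for $l\in N(j)$. These indices contribute at
most $2.06\cdot0.045\,|w|^2<|w|^2/10$. The others contribute at most
$2(e_i+e_j)$. This proves the first assertion. It follows that the near
pairs contribute at most
$\frac32\sum_{i,j}q_iq_jc_{ij}^2(e_i+e_j)=3\cE_0$ to $\cE$. For the
remaining pairs, $0.01\le1-c_{ij}\le2$.
\end{proof}

We need a bounded measure of the correlation between $v_i$ and a set of
vectors. Define
\begin{equation}\label{eq:theta}
 \theta_i(A)=v_i\tp S_A(I+S_A)^{-1}v_i
 =\min_{y\in\R^k}\Bigl\{|v_i-y|^2+\sum_{j\in A}(v_j\cdot y)^2\Bigr\}.
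\end{equation}
It lies in $[0,1]$ and increases with $A$. For every $T\in\cT$,
\begin{equation}\label{eq:Dfacts}
 \tr(S_T-2I)_+\le2D(T),\qquad
 \sum_{i\in T}\theta_i(T\setminus\{i\})\le D(T).
\end{equation}
The first inequality holds for each eigenvalue. For the second, put
$\theta=\theta_i(T\setminus\{i\})$. The formula for the inverse of a
rank-one perturbation gives
\[
 v_i\tp(I+S_T)^{-1}v_i=\frac{1-\theta}{2-\theta}\le\frac12-\frac\theta4.
\]
Sum over $i\in T$ and use $D(T)=2k-4\tr S_T(I+S_T)^{-1}$, which follows
from $\tr S_T=k$.

\begin{proof}[Proof of Theorem~\ref{thm:angular}]
Fix $0<\tau\le1/8$, to be chosen below, and let $\Phi(x_0)=\tau$. Call an
index \emph{low} if its coordinate is less than $x_0$. Under $\mu$, the
index $i$ is low with probability $1-(1-\tau)^{q_i}\ge\tau q_i$. Under
$\nu$, an index $i\in T$ is low precisely when $G_i<x_0$. Given
$(T,\xi)$, the other indices are low independently, and
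\begin{equation}\label{eq:free}
 \Prob(i\text{ is low}\mid T,\xi)\le2\tau q_i\one_{\{G_i<x_0\}}
 \qquad(i\notin T).
\end{equation}

Let $J\subset[n]$, and for $i\notin J$ let $w_i\in[0,1]$ be a function of
the coordinates in $J$. Put
$Y=\sum_{i\notin J}w_i(\tau q_i/2-\one_{\{i\text{ low}\}})$. Condition on
the coordinates in $J$ and use $1-e^{-w}\ge w/2$ to get
$\E_\mu e^Y\le1$. The inequality
$\E_\nu Y\le\KL(\nu\|\mu)+\log\E_\mu e^Y$ and Lemma~\ref{lem:entropy}
now give
\begin{equation}\label{eq:test}
 \frac\tau2\,\E\sum_{i\notin J}q_iw_i
 \le\delta+\E\sum_{i\notin J}w_i\one_{\{i\text{ low}\}}.
\end{equation}
Here and below, the coordinates have law $\nu$. Put
$\pi_i=\Prob(i\in T)$ and $\cE_1=\sum_i\pi_ie_i$. With $J=\varnothing$ and
$w_i=e_i$ we obtain
$\tau\cE_0/2\le\delta+\tau\cE_1+2\tau^2\cE_0$, and hence
\begin{equation}\label{eq:marginals}
 \cE_0\le4\cE_1+4\delta/\tau.
\end{equation}

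To bound $\cE_1$, average \eqref{eq:test} over an independent uniform
random subset $J$ of $[n]$. Let $L$ be the set of low indices in $J$, and
take
\[
 w_i=\theta_i(L)\one_{\Omega_i},\qquad
 \Omega_i=\{i\notin J,\ L\cap N(i)=\varnothing\}.
\]
We estimate both sides in terms of $R=L\cap T$.

\smallskip
\noindent\textit{The left side.}
Use $\theta_i(L)\ge\theta_i(R)$ and $t/(1+t)\ge(t-(t-2)_+)/3$ for
$t\ge0$. Since $S_R\preceq S_T$, \eqref{eq:Dfacts} gives
\[
 3\sum_iq_iw_i\ge\sum_iq_i\one_{\Omega_i}\sum_{j\in R\setminus N(i)}c_{ij}^2-2D(T).
\]
Condition on $T$. Suppose that $|T\cap N(i)|\le2$, and let
$j\in T\setminus N(i)$. With probability at least $1/16$, the set $J$
contains $j$ and avoids $(T\cap N(i))\cup\{i\}$. Independently, $j$ is low
with probability $\tau$. For every value of $\xi$, \eqref{eq:free} shows
that $N(i)\setminus T$ has no low index with probability at least $1/2$.
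Thus $\Prob(\Omega_i,\ j\in R\mid T)\ge\tau/32$.

If instead $|T\cap N(i)|\ge3$, then $v_i\tp S_Tv_i>2.9$, so
\[
 \sum_{j\in T}c_{ij}^2=v_i\tp S_Tv_i\le4\,v_i\tp(S_T-2I)_+v_i.
\]
The sum of these quantities with weights $q_i$ is at most $8D(T)$.
Finally, $\E\sum_iq_i\sum_{j\in T\setminus N(i)}c_{ij}^2=\cE_1$. Together
these estimates give
\begin{equation}\label{eq:left}
 \E\sum_iq_iw_i\ge\frac\tau{96}\,\cE_1-\E D(T).
\end{equation}

\smallskip
\noindent\textit{The right side.}
If $i$ and $j$ are not near, then $G_i+G_j$ has variance at most $3.98$.
Hence
\[
 \Prob(G_i<x_0,\ G_j<x_0)\le\rho:=\Phi\bigl(x_0/\sqrt{0.995}\bigr),
\]
and $\rho/\tau\to0$ as $\tau\to0$. Recall that $\xi$ is independent of
$T$.

For $i\notin T$, the choice $y=v_i$ in \eqref{eq:theta} gives
$w_i\le\sum_{j\in L\setminus N(i)}c_{ij}^2$. For $j\notin N(i)$, the
probability that $i\notin T$ and that both indices are low is at most
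$2\tau q_i(\pi_j+q_j)\rho$, by \eqref{eq:free}. These terms contribute at
most $2\tau\rho(\cE_0+\cE_1)$.

For $i\in T$, let $y$ be the minimizer for $\theta_i(R)$, so that
$|v_i-y|^2\le\theta_i(R)$. Use the same $y$ in $\theta_i(L)$. On
$\Omega_i$ this gives
\[
 w_i\le\theta_i(R)+2\sum_{j\in L\setminus T}(v_j\cdot(v_i-y))^2
       +2\sum_{j\in L\setminus(T\cup N(i))}c_{ij}^2.
\]
The triple $(T,\xi,J)$ determines $R$ and $y$. Given this triple, the
middle term has expectation at most $4\tau\theta_i(R)$, by
\eqref{eq:free} and the frame identity. For $i\notin J$ we have
$R\subset T\setminus\{i\}$. By \eqref{eq:Dfacts}, the first two terms
therefore contribute at most $2\E D(T)$ in total. The last term, on the
event that $i\in T$ is low, contributes at most $4\tau\rho\cE_1$. Thus
\begin{equation}\label{eq:right}
 \E\sum_iw_i\one_{\{i\text{ low}\}}\le2\E D(T)+6\tau\rho(\cE_0+\cE_1).
\end{equation}

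Combining \eqref{eq:test}--\eqref{eq:right} with Lemma~\ref{lem:basis},
we find
\[
 \frac{\tau^2}{192}\,\cE_1\le C\delta+30\tau\rho\,\cE_1.
\]
Fix $\tau$ so small that $30\rho\le\tau/384$. Then $\cE_1\le C\delta$.
Inequality \eqref{eq:marginals} and Lemma~\ref{lem:near} finish the
proof.
\end{proof}

\section{Integer block sizes}
\label{sec:integer}

A frame with small angular defect consists mostly of clusters whose
weights are close to one. Each cluster has an integer number of members.
We separate the clusters with at most $m$ members from the rest. For
$H\subset[n]$, write
\[
 \beta(H)=\sum_{i\in H,\ j\notin H}q_iq_jc_{ij}^2.
\]

\begin{lemma}\label{lem:split}
For every integer $m\ge1$ there is a set $H\subset[n]$ such that
\[
 \sum_{i\in H}(1-mq_i)\le Cm\cE,\qquad
 \sum_{i\notin H}\bigl((m+1)q_i-1\bigr)\le Cm\cE,\qquad
 \beta(H)\le C\cE.
\]
\end{lemma}
\begin{proof}
Call $i$ \emph{good} if $e_i\le10^{-4}$. The other indices have total
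weight at most $10^4\cE_0$. By Lemma~\ref{lem:near}, near good indices
satisfy $|v_i-v_j|<0.025$. Nearness is therefore an equivalence relation
on the good indices. Its classes $I$ satisfy
$\sum_I\beta(I)\le\cE_0+10^4\cE_0\le C\cE$.

Let $Q=\sum_{i\in I}q_i$ be the weight of a class. Within the class,
$1-c_{ij}^2\le3(e_i+e_j)$, so
\[
 Q^2-6Q\sum_{i\in I}q_ie_i\le\sum_{i,j\in I}q_iq_jc_{ij}^2=Q-\beta(I)\le Q^2.
\]
Consequently $Q(1-Q)\le\beta(I)$ and $Q-1\le6\sum_{i\in I}q_ie_i$.

Let $H$ be the union of the classes with $|I|\le m$ and $Q\ge1/2$. Then
$\beta(H)\le\sum_I\beta(I)$. Each of these classes contributes
$|I|-mQ\le m(1-Q)\le2m\beta(I)$ to the first sum. In the second sum, a
class with $|I|\ge m+1$ contributes at most $(m+1)(Q-1)$. A class with
$Q<1/2$ contributes at most $(m+1)Q\le2(m+1)\beta(I)$. An index that is
not good contributes at most $(m+1)q_i$. Adding these bounds proves the
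lemma.
\end{proof}

From now on, $m=\lfloor n/k\rfloor$, and $m_1,\ldots,m_k\in\{m,m+1\}$ is
the balanced partition of $n$. Fix $H$ as in the lemma. Put $\sigma_i=m$
for $i\in H$ and $\sigma_i=m+1$ otherwise. For a function $f$, let
$f^*(s)=f(s)-sf'(s)$ be the intercept of its tangent at $s$.

\begin{corollary}[The cost of rounding]\label{cor:round}
If $-m^{-2}\le f''\le0$ on $[m,m+1]$, then
\[
 \sum_i\bigl(f'(\sigma_i)+q_if^*(\sigma_i)\bigr)
 \le\sum_{j=1}^kf(m_j)+\frac{C\cE}m.
\]
\end{corollary}
\begin{proof}
Let $as+b$ be the chord of $f$ on $[m,m+1]$. Then
$\sum_jf(m_j)=an+bk=\sum_i(a+bq_i)$, and
\[
 f'(\sigma_i)+q_if^*(\sigma_i)-a-bq_i=(f'(\sigma_i)-a)(1-\sigma_iq_i).
\]
Both $f'(m)-a$ and $a-f'(m+1)$ lie in $[0,m^{-2}]$. Sum separately over
$H$ and its complement, and apply Lemma~\ref{lem:split}.
\end{proof}

\section{The volume of the polar body}
\label{sec:polar}

Place the Santal\'o point of $K$ at the origin. We choose a dual frame
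for which the normalizing factors of $|K|$ and $|K^\circ|$ cancel.
Minimize
\[
 \log\det\Bigl(\sum_iq_iu_iu_i\tp\Bigr)+\sum_i(q_i-\log q_i)
\]
over $q\in(0,\infty)^n$. By Cauchy--Binet, for each $T\in\cT$ this
function is at least $\sum_iq_i-\sum_{i\in T}\log q_i$ minus a constant
depending on $K$. Every index belongs to some $T$, so the minimum is
attained. After a linear map we may assume that $\sum_iq_iu_iu_i\tp=I_d$
at the minimizer. The critical point equations then read
$q_i|u_i|^2=1-q_i$.

Complete the matrix with rows $\sqrt{q_i}\,u_i$ to an orthogonal matrix
with rows $\sqrt{q_i}\,(u_i,v_i)$. Then $|v_i|=1$, and \eqref{eq:dual}
holds with $\alpha_i=q_i$. Complementary minors of an orthogonal matrix
have the same absolute value. Thus \eqref{eq:volume} becomes
\begin{equation}\label{eq:K}
 d!\,|K|=e^{-\delta}\prod_iq_i^{-1/2}.
\end{equation}

Let $x$ be uniform on $K^\circ$, and define
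\[
 y_i=1-u_i\cdot x,\qquad M=\sum_iq_iy_iv_iv_i\tp,\qquad
 \lambda_i=q_iy_i\,v_i\tp M^{-1}v_i.
\]
Almost surely all $y_i$ are positive. We have $\E y_i=1$,
$\sum_i\lambda_i=k$, and
\begin{equation}\label{eq:constraint}
 \sum_iq_i(y_i-1)v_i=0.
\end{equation}

We use two consequences of the Brunn--Minkowski inequality. First,
$t\mapsto t+\log\Prob(y_i>t)$ is concave and vanishes at zero. The tail of
$y_i$ therefore crosses $e^{-t}$ at most once, from above. As the means
agree, every convex function of $y_i$ has expectation at most that for a
standard exponential variable. In particular,
\begin{equation}\label{eq:moments}
 \E y_i^2\le2,\qquad \E\log_+^2(1/y_i)\le2,\qquad \E\sqrt{y_i}\ge\sqrt\pi/2.
\end{equation}
Second, Borell's lemma~\cite{Borell} gives, for every linear map $A$,
\begin{equation}\label{eq:borell}
 (\E|Ax|^4)^{1/4}\le C(\E|Ax|^2)^{1/2}.
\end{equation}

\subsection{Transport to the orthant}

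In this section, $f(s)=\log(s^s/\Gamma(s))$. The standard bounds
$1/s+1/(2s^2)<(\log\Gamma)''(s)<1/s+1/s^2$ give
\begin{equation}\label{eq:f}
 -\frac1{s^2}<f''(s)<0,\qquad \frac1{2s}<(f^*)'(s)<\frac1s.
\end{equation}
The gamma law of shape $s$ and mean one has density
$e^{f(s)}t^{s-1}e^{-st}$. Let $h_s$ be the increasing map that takes the
standard Gaussian law to it. Differentiate the normalization in $s$, and
then take logarithms in the transport equation
$\varphi=e^{f(s)}h_s^{s-1}e^{-sh_s}h_s'$. This gives
\begin{equation}\label{eq:gamma}
 \E\log h_s(G)=1-f'(s),\qquad
 \E\log\frac{h_s'(G)}{h_s(G)}=-f^*(s)-\tfrac12\log(2\pi e).
\end{equation}

Choose shapes $s_i\ge1$. With $\xi\sim\gamma_k$ independent of $x$, put
\[
 z_i=y_i\,h_{s_i}(v_i\cdot\xi).
\]
Let $\delta'\ge0$ be the relative entropy of $z$ with respect to $n$
independent standard exponential variables. For a free sum of centered
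simplices, with $s_i$ the size of the block of $i$, this entropy is zero.

\begin{lemma}\label{lem:polar}
The entropy $\delta'$ is finite, and
\[
 \log\bigl(d!\,\cP(K)\bigr)\le
 \sum_i\bigl(f'(s_i)+f^*(s_i)\,\E\lambda_i\bigr)-\E\log\det M-\delta-\delta'.
\]
\end{lemma}
\begin{proof}
The map $(x,\xi)\mapsto z$ is injective on
$\operatorname{int}K^\circ\times\R^k$. Indeed, if $(\tilde x,\tilde\xi)$
has the same image, \eqref{eq:constraint} gives
$\sum_iq_i(y_i-\tilde y_i)\,v_i\cdot(\xi-\tilde\xi)=0$. Since $h_{s_i}$ is
strictly increasing, each term is negative unless
$v_i\cdot(\xi-\tilde\xi)=0$. Hence $\xi=\tilde\xi$, and then $x=\tilde x$.

Write $h_i=h_{s_i}(v_i\cdot\xi)$ and $a_i=h_{s_i}'(v_i\cdot\xi)/h_i$. The
differential has rows $h_i(-u_i,y_ia_iv_i)$. Remove the factors $h_i$ and
multiply on the left by the matrix with columns $q_i(u_i,v_i)$, whose
determinant has absolute value $\prod_i\sqrt{q_i}$. The product is block
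triangular, with diagonal blocks $-I_d$ and
$M_a=\sum_iq_iy_ia_iv_iv_i\tp$. The Jacobian is therefore
$\det M_a\prod_i(h_i/\sqrt{q_i})$.

The logarithms of $y_i$, $h_i$, and $a_i$ are integrable. So is
$\log\det M_a$, because the eigenvalues of $M_a$ lie between the least and
the greatest of the $y_ia_i$. The same applies to $M$. Since $\E z_i=1$,
the change of variables and \eqref{eq:gamma} give
\[
 \delta'=\sum_if'(s_i)-\log|K^\circ|+\frac12\sum_i\log q_i
         -\frac k2\log(2\pi e)-\E\log\det M_a.
\]
By Cauchy--Binet, $\log\det M_a$ is a convex function of
$(\log a_i)_i$. Its gradient at zero is $(\lambda_i)_i$. Hence
$\log\det M_a\ge\log\det M+\sum_i\lambda_i\log a_i$. The $\lambda_i$ are
independent of $\xi$ and have sum $k$. Take expectations using
\eqref{eq:gamma}, and insert \eqref{eq:K}.
\end{proof}

\subsection{Fluctuations of the Jacobian}

We now show that $M$ is close to the identity. For $J\subset[n]$, put
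\[
 B_J=\sum_{i\in J}q_i(y_i-1)v_iv_i\tp,\qquad B=B_{[n]}=M-I.
\]
These matrices are linear in $x$ and have mean zero. Fix $0<\eta<1$. Call
$i$ \emph{heavy} if $q_i>\eta$ and \emph{light} otherwise. Let $Q_*$ be
the total weight of the heavy indices.

\begin{lemma}\label{lem:variance}
For every $J\subset[n]$ and every choice of shapes $s_i\ge1$,
\[
 \E\|B_J\|^2\le C\eta\bigl(\cE+\beta(J)+\delta'\bigr)+CQ_*.
\]
\end{lemma}
\begin{proof}
Put $A_i=\one_J(i)v_iv_i\tp$ and $R_i=A_i-\sum_jq_jc_{ij}A_j$. In the
inner product with weights $q_i$, the subtracted term is the orthogonal
projection of $(A_i)$ onto the linear functions of $v_i$. Therefore
\[
 \sum_iq_i\|R_i\|^2=\sum_{i\in J}q_i-\sum_{i,j\in J}q_iq_jc_{ij}^3
 \le\beta(J)+\cE.
\]
By \eqref{eq:constraint}, $B_J=\sum_iq_i(y_i-1)R_i$. Let
$U_i=\langle R_i,B_J\rangle$ and $V^2=\E\|B_J\|^2$. The same projection
property gives
\[
 \sum_iq_iU_i^2\le\sum_iq_i(v_i\tp B_Jv_i)^2\le\|B_J\|^2,
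 \qquad V^2=\sum_iq_i\,\E[(y_i-1)U_i].
\]
By Cauchy--Schwarz and \eqref{eq:moments}, the heavy indices contribute at
most $\sqrt{Q_*}\,V$ to the last sum. In the light terms we may replace
$y_i$ by $z_i$, because $\E[z_i\mid x]=y_i$.

Attach independent uniform arguments to the radii $\sqrt{2z_i}$. The
resulting vector in $\R^{2n}$ has relative entropy $\delta'$ with respect
to $\gamma_{2n}$. Talagrand's inequality
$W_2^2(\,\cdot\,,\gamma_{2n})\le2\KL(\,\cdot\,\|\gamma_{2n})$
\cite{Talagrand} thus couples $(x,\xi)$ with independent standard
exponential variables $z_i'$ so that
\[
 \sum_i\omega_i^2\le\delta',\qquad
 \omega_i^2=\E\bigl(\sqrt{z_i}-\sqrt{z_i'}\bigr)^2.
\]
Write $z_i-1=(z_i'-1)+(z_i-z_i')$. The independence of the $z_i'$ gives
\[
 \E\Bigl\langle\sum_{i\text{ light}}q_i(z_i'-1)R_i,\ B_J\Bigr\rangle
 \le V\Bigl(\sum_{i\text{ light}}q_i^2\|R_i\|^2\Bigr)^{1/2}
 \le V\sqrt{\eta(\cE+\beta(J))}.
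\]
For the other part, factor $z_i-z_i'$ as a difference of squares. We have
$\E z_i^2\le4$, and $U_i$ is linear in $x$. H\"older's inequality with
exponents $2,4,4$ and \eqref{eq:borell} give
$\E[(z_i-z_i')U_i]\le C\omega_i(\E U_i^2)^{1/2}$. The sum of these terms
over the light indices, with weights $q_i$, is at most
$CV\sqrt{\eta\delta'}$. Thus
$V\le\sqrt{Q_*}+\sqrt{\eta(\cE+\beta(J))}+C\sqrt{\eta\delta'}$.
\end{proof}

The logarithm of the determinant is singular at zero. The next lemma
shows that small eigenvalues nevertheless cost only a constant factor.
It also compares the $\lambda_i$ with the weights.

\begin{lemma}\label{lem:det}
For every $J\subset[n]$ and every index $i$,
\[
 -\E\log\det M\le C\,\E\|B\|^2,\qquad
 \sum_{j\in J}(q_j-\E\lambda_j)\le\E\langle B,B_J\rangle,\qquad
 \E\lambda_i\ge\frac\pi4q_i.
\]
\end{lemma}
\begin{proof}
For $t>0$,
\[
 -\log t\le1-t+(1-t)^2+\one_{\{t<1/2\}}\log(1/t).
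\]
Sum over the eigenvalues of $M$. Since $\E\tr B=0$, only the last term
needs an estimate. A unit eigenvector $w$ has eigenvalue
$t=\sum_iq_i(v_i\cdot w)^2y_i$, and the coefficients of the $y_i$ have sum
one. Jensen's inequality gives
$\log(1/t)\le\sum_iq_i(v_i\cdot w)^2\log_+(1/y_i)$. The spectral projection
of $M$ on $(0,1/2)$ is at most $4B^2$. The last term thus has total
expectation at most
\[
 4\sum_iq_i\,\E\bigl[|Bv_i|^2\log_+(1/y_i)\bigr]
 \le C\sum_iq_i\,\E|Bv_i|^2=C\,\E\|B\|^2,
\]
by Cauchy--Schwarz, \eqref{eq:moments}, and \eqref{eq:borell}.

For the second assertion, use $M^{-1}\succeq2I-M=I-B$. Since $\E B=0$,
\[
 \E\sum_{j\in J}\lambda_j
 \ge\E\sum_{j\in J}q_jy_j(1-v_j\tp Bv_j)
 =\sum_{j\in J}q_j-\E\langle B,B_J\rangle.
\]
For the third, use $\lambda_i\ge q_iy_i/(v_i\tp Mv_i)$ and
$\E\,v_i\tp Mv_i=1$. Cauchy--Schwarz gives
$\E\lambda_i\ge q_i(\E\sqrt{y_i})^2$, and \eqref{eq:moments} applies.
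\end{proof}

\subsection{The volume comparison and its equality cases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First suppose that $K$ has exactly $n=d+k$ vertices. Take $H$ and
$\sigma_i$ from Section~\ref{sec:integer}. Choose $s_i=\sigma_i$ for the
light indices and $s_i=1$ for the heavy ones.

By \eqref{eq:f}, $f'(1)-f'(\sigma_i)\le1$ and
$f^*(\sigma_i)-f^*(1)\ge\frac12\log m$. There are at most $Q_*/\eta$ heavy
indices. The last assertion of Lemma~\ref{lem:det} gives
\[
 \sum_i\bigl(f'(s_i)+f^*(s_i)\E\lambda_i\bigr)
 \le\sum_i\bigl(f'(\sigma_i)+f^*(\sigma_i)\E\lambda_i\bigr)
   +Q_*\Bigl(\frac1\eta-\frac\pi8\log m\Bigr).
\]
Both $(\lambda_i)$ and $(q_i)$ have sum $k$. Hence
\[
 \sum_if^*(\sigma_i)(\E\lambda_i-q_i)
 =\bigl(f^*(m+1)-f^*(m)\bigr)\sum_{i\in H}(q_i-\E\lambda_i)
 \le\E\|B\|^2+\E\|B_H\|^2.
\]
Insert these bounds in Lemma~\ref{lem:polar}. Then apply
Corollary~\ref{cor:round} and Lemmas~\ref{lem:variance} and~\ref{lem:det},
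using $\beta([n])=0$ and $\beta(H)\le C\cE$. Since
$\sum_jf(m_j)=\log(d!\,W_{d,k})$, the result is
\[
 \log\frac{\cP(K)}{W_{d,k}}
 \le C\Bigl(\frac1m+\eta\Bigr)\cE-\delta+(C\eta-1)\delta'
   +Q_*\Bigl(C+\frac1\eta-\frac\pi8\log m\Bigr),
\]
where $C$ does not depend on $\eta$ or $m$. By Theorem~\ref{thm:angular},
$\cE\le C\delta$. First fix a small absolute $\eta$, and then take $C_0$
large. Since $m\ge C_0$, we obtain
\begin{equation}\label{eq:final}
 \cP(K)\le W_{d,k}\,e^{-\delta/2}\le W_{d,k}\,e^{-c\cE}.
\end{equation}

If $\cP(K)=W_{d,k}$, then $\cE=0$. The indices split into classes
$I_1,\ldots,I_k$ with orthonormal directions, and \eqref{eq:dual} gives
$\sum_{i\in I_j}q_iu_i=0$ for each $j$. The vertices in $I_j$ thus span a
space of dimension at most $|I_j|-1$. These bounds add up to $d$, so they
are attained and the spaces are complementary. Hence $K$ is a free sum of
$k$ simplices. The centroid of $K^\circ$ is zero, so each polar simplex is
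centered, and therefore so is each summand. Formula \eqref{eq:value}
shows that the sum is balanced. Conversely, the balanced sum attains
$W_{d,k}$ by definition.

Finally, suppose that $K$ has $d+k'$ vertices with $k'<k$. The preceding
argument gives $\cP(K)\le W_{d,k'}$. Append $k-k'$ parts equal to one to
the balanced partition of $d+k'$. This leaves \eqref{eq:value} unchanged
and gives an unbalanced partition of $d+k$. Thus $W_{d,k'}<W_{d,k}$.
\end{proof}

\section{Consequences and further questions}
\label{sec:consequences}

\subsection{Largest polytopes in a ball}

For a maximizer in the ball, the first variation supplies the dual frame.
The condition we use appears in~\cite{BH,HL}, and we include its short
derivation.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
A maximizer $K$ exists by compactness. It has exactly $n=d+k$ vertices,
since adding a point outside a polytope increases its volume. The ball is
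the smallest ellipsoid containing $K$, for otherwise an affine image of
$K$ in the ball would be larger. John's theorem then places the origin in
the interior of $K$~\cite{Schneider}.

Keep the triangulation fixed and move the vertices slightly within the
ball. The induced radial map from $\partial K$ to the sphere still has
degree one and preserves the orientation of each simplex. The cones
therefore keep disjoint interiors, so $\sum_F|\det u_F|$ is at most $d!$
times the volume of the new convex hull. Thus the vertices of $K$ are a
local maximum of this smooth sum.

Draw $F$ with probability proportional to $|\det u_F|$, and put
$p_i=\Prob(i\in F)$ and $q_i=1-p_i$. Both numbers are positive. Let
$(u_i^F)_{i\in F}$ be the basis dual to $(u_i)_{i\in F}$. The logarithmic
gradient of the sum with respect to $u_i$ is $\E[\one_F(i)u_i^F]$, whose
inner product with $u_i$ is $p_i$. Maximality forces $|u_i|=1$ and
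$\E[\one_F(i)u_i^F]=p_iu_i$. It follows that
\[
 \sum_ip_iu_iu_i\tp=\E\sum_{i\in F}u_i^Fu_i\tp=I_d.
\]
Complete the matrix with rows $\sqrt{p_i}\,u_i$ to an orthogonal matrix
with rows $(\sqrt{p_i}\,u_i,\sqrt{q_i}\,v_i)$. Then $(q_i,v_i)$ is a dual
frame. Its complementary minors give
\[
 e^{-\delta}=d!\,|K|\ \E\Bigl[\prod_{i\in F}\sqrt{p_i}\prod_{i\notin F}\sqrt{q_i}\Bigr].
\]
Let $g(s)=\frac12s\log s-\frac12(s-1)\log(s-1)$, so that
$g''(s)=-1/(2s(s-1))$. Jensen's inequality yields
\begin{equation}\label{eq:ball}
 \log(d!\,|K|)+\delta\le-\frac12\sum_i(p_i\log p_i+q_i\log q_i)
 =\sum_iq_i\,g(1/q_i).
\end{equation}
By concavity, $q_ig(1/q_i)\le g'(\sigma_i)+q_ig^*(\sigma_i)$.
Corollary~\ref{cor:round} applies to $g$ when $m\ge2$. Together with
Theorem~\ref{thm:angular}, it gives, for large $C_0$,
\[
 \log(d!\,|K|)\le\sum_jg(m_j)+\frac{C\cE}m-\delta\le\sum_jg(m_j)-\frac\delta2.
\]
The balanced orthogonal sum of regular simplices has
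$\log(d!\,|K|)=\sum_jg(m_j)$. This proves the bound and shows that
$\delta=\cE=0$ for every maximizer.

The indices now split into $k$ classes $I$ of weight one. Strict concavity
gives $\sum_{i\in I}q_ig(1/q_i)\le g(|I|)$, with equality only if
$q_i=1/|I|$ throughout the class. By \eqref{eq:ball} and maximality,
equality holds and the class sizes are balanced. Distinct rows of the
orthogonal matrix satisfy
$\sqrt{p_ip_j}\,u_i\cdot u_j=-\sqrt{q_iq_j}\,c_{ij}$. Hence vertices in
different classes are orthogonal, and distinct vertices in a class $I$
have inner product $-1/(|I|-1)$. Each class is a regular simplex.
\end{proof}

\subsection{Open questions}

\paragraph{Question 1. Does the volume product bound hold for every $k\le d$?}
The balanced sum exists throughout this range. At $k=d$ the question is
whether the cross-polytope, with volume product $4^d/d!$, is the maximizer
among polytopes with $2d$ vertices. Theorem~\ref{thm:angular} and
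Lemma~\ref{lem:polar} hold there without change. Our control of the
Jacobian, however, relies on the smallness of the weights.

\paragraph{Question 2. What is the best constant in the angular bound?}
The proof of Theorem~\ref{thm:angular} separates Gaussian variables of
correlation $0.99$ by a rare event, and this makes its constant very
large. An efficient value, combined with a more careful form of
Lemma~\ref{lem:split}, would give an explicit threshold of moderate size
in Theorem~\ref{thm:ball}.

\end{document}
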